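\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\LV}{\mathrm{LV}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathcal X}
\newcommand{\Q}{\mathcal Q}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[All coordinate reductions of the dressing chain]{All coordinate reductions of the dressing chain: first integrals, Poisson structures and quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study all restrictions of the dressing chains of odd period to invariant coordinate subspaces. They include the Lotka-Volterra systems $\LV(n,k)$ with arbitrary constant terms of sum zero. We prove that each of these systems is integrable in the sense of Bogoyavlenskij, and we give free generators for its whole field of rational first integrals. We determine which of them are Hamiltonian, with the sum of the coordinates as Hamiltonian, and show that those are Liouville, non-commutatively and quantum integrable. In particular, the systems $\LV_b(n,k)$ of Evripidou, Kassotakis and Vanhaecke are quantum integrable, and the rank $k+1$ of their non-commutative integrability is optimal.
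\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The dressing chain of Veselov and Shabat \cite{VS}, when its period is odd, is linearly equivalent to the Bogoyavlenskij-Itoh system \cite{Bog,Itoh} with constant terms added \cite{RCD}. Its restrictions to invariant coordinate subspaces have the form
\begin{equation}\label{eq:intro}
 \dot x_a=x_a\sum_{a'=1}^nA_{a,a'}x_{a'}+c_a\;,\qquad c_1+\dots+c_n=0\;,
\end{equation}
where $A$ is skew-symmetric with off-diagonal entries $\pm1$. The coordinates fall into $2k+1$ blocks, whose sums satisfy a smaller dressing chain, and $H=x_1+\dots+x_n$ is conserved.

When $c=0$ and at most one block has several elements, (\ref{eq:intro}) is the system $\LV(n,k)$ of \cite{KKQTV,PPPP}. Evripidou, Kassotakis and Vanhaecke \cite{EKV} added constants to its quadratic Poisson structure, obtaining a family $\LV_b(n,k)$ with $2k+1$ parameters. Their main theorem says that, for $n>2k+1$, these systems are Liouville integrable and non-commutatively integrable of rank $k+1$, with $n-k-1$ independent rational first integrals. Later work treats deformations of the clones of $\LV(n,0)$ \cite{Kahan} and, without constant terms, cloning \cite{clone}, embeddings of one graph in another \cite{VG1}, and further integrable families \cite{VG2,KMQ}. For $c=0$ the systems (\ref{eq:intro}) are embeddings in the sense of \cite{VG1}, and we do not claim their Liouville integrability as new.

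Our main result is that (\ref{eq:intro}) is integrable for all block sizes and all values of the $n-1$ parameters, and that its rational first integrals can be determined completely (Theorem \ref{thm:main}). They form a purely transcendental field of degree $n-k-d$, where $d$ counts the distinct values among certain partial sums of the $c_a$. The systems $\LV_b(n,k)$ with $n>2k+1$ have $d=1$, so no independent rational first integral can be added to those of \cite{EKV}. We then show that $H$ generates (\ref{eq:intro}), for some smooth Poisson structure, if and only if $d\leqslant1$. In that case we extend the theorem of \cite{EKV} to all block sizes (Theorem \ref{thm:ham}), by deducing it from a quantum version which holds for every $q\in\C^*$ (Theorem \ref{thm:quantum}). To our knowledge, the integrability for $d\geqslant2$, the completeness of the first integrals and the quantum integrability of the deformed reductions are new. We do not treat the case $\sum c_a\neq0$, which leads to Painlev\'e equations \cite{NY}.

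The starting point is that (\ref{eq:intro}) is a dressing chain coupled to Riccati equations. These come from the linear problem of \cite{VS}, taken at $d$ values of the spectral parameter. To exclude further first integrals we combine Poincar\'e's resonance argument with a variant of Ziglin's lemma \cite{Zig}. The commuting rational integrals are Casimirs of a chain of subalgebras, as in Thimm's method \cite{Thimm}. For the unreduced chain, the quantum algebra is essentially the cyclic quantized Weyl algebra of Fish and Jordan \cite{FJ}, who found its central element and the normality of continuants. Our proof that the polynomial quantum integrals commute uses an exchange relation of Freidel-Maillet type \cite{FM}. Closely related relations are known for the alternating words of $U_q^+(\widehat{\mathfrak{sl}}_2)$ \cite{Ter,Bas}; see also \cite{CMW} for the quantum Volterra lattice.

Section \ref{sec:systems} introduces the systems. Section \ref{sec:int} integrates them and determines their first integrals. Section \ref{sec:ham} treats the Hamiltonian and quantum cases and ends with two examples.

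\section{The systems $\LV_\beta(J)$}\label{sec:systems}

\subsection{The reduced systems}
Place $x_1,\dots,x_n$ on a circle, with indices modulo $n$, and call the space between $x_a$ and $x_{a+1}$ the \emph{gap} $a$. Fix a set $J$ of $N=2k+1$ gaps, the \emph{junctions}; we may assume that $n\in J$. The other $m:=n-N$ gaps are the \emph{cuts}. Set $A_{a,a}=0$ and, for $a\ne a'$,
$$A_{a,a'}:=(-1)^{\text{number of junctions among the gaps }a,\,a+1,\,\dots,\,a'-1}\;.$$
Since $N$ is odd, $A$ is skew-symmetric. For $\beta\in\R^n$, the system $\LV_\beta(J)$ is the vector field $\X$ given by
\begin{equation}\label{eq:system}
 \dot x_a=x_a\sum_{a'=1}^nA_{a,a'}x_{a'}+\beta_{a-1}-\beta_a\;.
\end{equation}
All constant terms of sum zero are of this form, with $\beta$ unique up to a common shift. We let $d$ be the number of distinct values which $\beta$ takes on the cuts.

If there are no cuts, (\ref{eq:system}) is the dressing chain. Setting some of its coordinates equal to zero gives an invariant subspace exactly when $\beta_{a-1}=\beta_a$ for each of these coordinates $x_a$. The restriction is again of the form (\ref{eq:system}), a gap being a junction when an even number of coordinates was removed from it. Conversely, inserting one zero coordinate in every cut exhibits $\LV_\beta(J)$ as such a restriction.

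The junctions divide the coordinates into $N$ \emph{blocks}. To recover $\LV_b(n,k)$, arrange the coordinates of \cite{EKV} in the blocks
$$(x_{k+1},\dots,x_{n-k}),\ (x_1),\ (x_{n-k+1}),\ (x_2),\ (x_{n-k+2}),\ \dots,\ (x_k),\ (x_n)\;,$$
and take $\beta=0$ on the cuts.

\subsection{The Riccati equations}
Block indices are taken modulo $N$. Let $y_i$ be the sum of the coordinates in block $i$, and let $b_i$ be the value of $\beta$ at the junction preceding it. For a cut $s$ in block $i$, let $u_s$ be the sum of the coordinates of that block which precede $s$. The $y_i$ and $u_s$ are linear coordinates on $\R^n$.

As $N$ is odd, the equations $y_i=f_i+f_{i+1}$ define linear forms $f_i$, and $\sum_{r=1}^{N-1}(-1)^ry_{i+r}=f_i-f_{i+1}$. Summing (\ref{eq:system}) over a block, and over the part of it which precedes a cut, gives
\begin{align}
 \dot y_i&=f_i^2-f_{i+1}^2+b_i-b_{i+1}\;,\label{eq:chain}\\
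 \dot u_s&=2f_iu_s-u_s^2+b_i-\beta_s\;.\label{eq:ric}
\end{align}

We will use continuants throughout. Let $z_1,\dots,z_r$ be the sums of the coordinates on successive arcs of the circle, where $z_j$ and $z_{j+1}$ are separated by a junction $a_j$. Then $[z_1,\dots,z_r]_\lambda$ is the sum of all words obtained from $z_1\cdots z_r$ by replacing disjoint pairs $z_jz_{j+1}$ by $\beta_{a_j}-\lambda$. Continuants of length $0$ and $-1$ are $1$ and $0$. Even for non-commuting entries,
\begin{equation}\label{eq:rec}
\begin{split}
 [z_1,\dots,z_r]_\lambda&=[z_1,\dots,z_{r-1}]_\lambda\, z_r+(\beta_{a_{r-1}}-\lambda)[z_1,\dots,z_{r-2}]_\lambda\\
 &=z_1[z_2,\dots,z_r]_\lambda+(\beta_{a_1}-\lambda)[z_3,\dots,z_r]_\lambda\;.
\end{split}
\end{equation}

\section{The integrability of $\LV_\beta(J)$}\label{sec:int}
Following \cite{Bog98}, we call $\X$ \emph{integrable of type} $(p,n-p)$ if it is one of $p$ commuting, generically independent vector fields which have $n-p$ independent common first integrals. Here all of these are required to be rational. We work in $\C(x)=\C(x_1,\dots,x_n)$; the first integrals and vector fields that we construct are real.

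\subsection{The polynomial first integrals}
We recall the linear problem of \cite{VS}, in a convenient gauge. Let
$$L_i=\begin{pmatrix}0&\lambda-b_{i+1}\\-1&y_i\end{pmatrix},\qquad
\Omega_i=\begin{pmatrix}f_i&b_i-\lambda\\1&-f_i\end{pmatrix}.$$
Equation (\ref{eq:chain}) says that $\dot L_i=\Omega_{i+1}L_i-L_i\Omega_i$. Hence $M:=L_N\cdots L_1$ satisfies $\dot M=[\Omega_1,M]$. By (\ref{eq:rec}), the second row of $M$ is $(-B,D)$, where
$$B(\lambda)=[y_2,\dots,y_N]_\lambda\;,\qquad D(\lambda)=[y_1,\dots,y_N]_\lambda\;,$$
and its trace is
\begin{equation}\label{eq:T}
 T(\lambda)=[y_1,\dots,y_N]_\lambda+(b_1-\lambda)[y_2,\dots,y_{N-1}]_\lambda=:\sum_{j=0}^k(-\lambda)^{k-j}K_j\;.
\end{equation}
The $K_j$ are first integrals, and $K_0=H$. The discriminant of the characteristic polynomial of $M$ is $\Delta(\lambda):=T(\lambda)^2-4\prod_i(\lambda-b_i)$. The polynomial $B$ has leading term $(-\lambda)^k$. We denote its roots by $\gamma_1,\dots,\gamma_k$ and put $\eta_l:=2D(\gamma_l)-T(\gamma_l)$. Since $M(\gamma_l)$ is triangular, $\eta_l^2=\Delta(\gamma_l)$.

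\begin{lemma}\label{lem:sep}
The functions $K_0,\dots,K_k,\gamma_1,\dots,\gamma_k$ are algebraically independent, and $\C(K_0,\dots,K_k)$ is algebraically closed in $\C(y)$.
\end{lemma}
\begin{proof}
The case $k=0$ is trivial. Let $D_j=[y_j,\dots,y_N]_\lambda$, so that $D_1=D$, $D_2=B$ and $D_j=y_jD_{j+1}+(b_{j+1}-\lambda)D_{j+2}$. Putting $\lambda=b_{j+1}$ expresses $y_j$, and then $D_{j+2}$, rationally in terms of $D_j$ and $D_{j+1}$. Thus the $2k+1$ non-constant coefficients of $B$ and $D$ generate $\C(y)$. In particular they are independent, and $\gamma_1,\dots,\gamma_k,b_1$ are distinct.

The polynomial $D$ has degree $k$, so it is determined by the values $D(\gamma_l)=(\eta_l+T(\gamma_l))/2$ and $D(b_1)=T(b_1)$. Therefore $\C(y)\subset\C(K,\gamma,\eta)$. Comparing transcendence degrees gives the first claim. The larger field is then the function field of the $k$-th power of the curve $\eta^2=\Delta(\lambda)$ over $\C(K)$. This curve is geometrically irreducible because $\deg\Delta$ is odd, which gives the second claim.
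\end{proof}

\subsection{The rational first integrals}
For distinct cuts $s,t$, the junctions divide the arc $x_{s+1},\dots,x_t$ into pieces, with sums $z_1,\dots,z_r$. We set $Z_{s,t}(\lambda):=[z_1,\dots,z_r]_\lambda$.

\begin{prop}\label{prp:R}
If $\beta_s=\beta_t$, then $R_{s,t}:=Z_{s,t}(\beta_s)/Z_{t,s}(\beta_s)$ is a first integral. It is a non-constant M\"obius function of $u_t$, with coefficients in $\C(y,u_s)$.
\end{prop}
\begin{proof}
Let $s$ and $t$ lie in blocks $i$ and $j$, and put $\lambda=\beta_s$, $v_s=(u_s,1)^\top$ and $p_s=u_s-f_i$. Equation (\ref{eq:ric}) says that $\dot v_s=(\Omega_i-p_s)v_s$, and similarly for $t$. Let $G=L_{j-1}\cdots L_i$, with one factor for each junction on the arc from $s$ to $t$. By (\ref{eq:rec}), $Z_{s,t}=\det(v_t,Gv_s)$. Since $\dot G=\Omega_jG-G\Omega_i$ and $\Tr\Omega_j=0$,
$$\dot Z_{s,t}=-(p_s+p_t)Z_{s,t}\;.$$
The factor is symmetric in $s$ and $t$, so $\dot R_{s,t}=0$.

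Both continuants are affine in $u_t$. The quotient of their parts of highest degree is the product of a factor independent of $u_t$ and of the quotient of the two sums adjacent to $t$. The latter depends on $u_t$, and hence so does $R_{s,t}$.
\end{proof}

For the rest of this section we fix cuts $s_1,\dots,s_d$ at which $\beta$ takes its $d$ values. We write $R$ for the family of the $m-d$ functions $R_{s_j,t}$, where $t\neq s_j$ and $\beta_t=\beta_{s_j}$. By the proposition,
\begin{equation}\label{eq:coords}
 \C(x)=\C(y,u_{s_1},\dots,u_{s_d},R)\;,
\end{equation}
and these $n$ generators are independent.

\subsection{Explicit solutions}
Let $s$ be a cut, and renumber the blocks cyclically so that $s$ lies in the first one. This does not change $T$ or $\Delta$. The eigenvectors $(u_s^\pm,1)^\top$ of $M(\beta_s)$ are given by
$$u_s^\pm=\frac{2D-T\pm\sqrt\Delta}{2B}\,\bigg|_{\lambda=\beta_s}\;.$$
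Because $\dot M=[\Omega_1,M]$, eigenlines are transported by the equation $\dot v=\Omega_1v$. Hence the algebraic functions $u_s^\pm(y)$ are solutions of (\ref{eq:ric}). It follows that
\begin{equation}\label{eq:w}
 \dot w_s=-\kappa_sw_s\;,\quad\text{where}\quad w_s:=\frac{u_s-u_s^+}{u_s-u_s^-}\;,\quad \kappa_s:=u_s^+-u_s^-=\frac{\sqrt{\Delta(\beta_s)}}{B(\beta_s)}\;.
\end{equation}

\begin{prop}\label{prp:fields}
There are $k+d$ commuting, generically independent rational vector fields which annihilate the $K_j$ and $R$, and of which $\X$ is a linear combination with constant coefficients.
\end{prop}
\begin{proof}
On the generic level sets of $(K,R)$, consider the $k+d$ one-forms
$$\vartheta_j=\sum_{l=1}^k\frac{\gamma_l^{j-1}\dd\gamma_l}{\eta_l}\;,\qquad
\theta_s=\frac{\dd\log w_s}{\sqrt{\Delta(\beta_s)}}-\sum_{l=1}^k\frac{\dd\gamma_l}{(\beta_s-\gamma_l)\eta_l}\;,$$
where $1\leqslant j\leqslant k$ and $s\in\{s_1,\dots,s_d\}$. In $\theta_s$ we use the numbering of the blocks adapted to $s$. These forms are closed. They are rational, being symmetric in the $\gamma_l$ and unchanged when the square root changes sign. They form a coframe, by Lemma \ref{lem:sep}, (\ref{eq:coords}) and Vandermonde's formula. The dual frame therefore consists of commuting rational vector fields.

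The lower left entry of $\dot M=[\Omega_1,M]$ reads $\dot B=2D-T-2f_1B$. This gives Dubrovin's equations $\dot\gamma_l=-\eta_l/B'(\gamma_l)$. For $k\geqslant1$, the expansion $1/B(\lambda)=\sum_l1/((\lambda-\gamma_l)B'(\gamma_l))$ and (\ref{eq:w}) yield $\vartheta_j(\X)=(-1)^{k+1}\delta_{j,k}$ and $\theta_s(\X)=0$. For $k=0$ we have $B=1$ and $\theta_s(\X)=-1$.
\end{proof}
The primitives of these forms are thus affine functions of time. This integrates $\LV_\beta(J)$ by abelian integrals on the curve $\eta^2=\Delta(\lambda)$.

\subsection{Completeness of the first integrals}
We need three lemmas. The first one concerns the equilibria $y^*=y^*(U)$ of (\ref{eq:chain}) given by $f_i=\sqrt{U-b_i}$, for large real $U$. Let $\Lambda$ be the linearization of (\ref{eq:chain}) at $y^*$, and let $\tau=\dd y^*/\dd U$.

\begin{lemma}\label{lem:eq}
The eigenvalues of $\Lambda$ have real part zero, its kernel is spanned by $\tau$, and $\dd H(\tau)>0$. The functions $u_s^\pm$ are real analytic near $y^*$, and can be labelled so that $\kappa_s(y^*(U))=2\sqrt{U-\beta_s}$.
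\end{lemma}
\begin{proof}
In the coordinates $f_i$, an eigenvector $(g_i)$ with eigenvalue $\omega$ satisfies
$$(2f_{i+1}+\omega)g_{i+1}=(2f_i-\omega)g_i\;.$$
If $\operatorname{Re}\omega>0$, then $|2f_i-\omega|<|2f_i+\omega|$ for all $i$, and going once around the circle gives $g=0$. If $\operatorname{Re}\omega<0$, go around in the other direction. For $\omega=0$ we find that $g_i$ is proportional to $1/f_i$, that is, to $\tau$. Also $\dd H(\tau)=\sum1/f_i$.

As polynomials in $y$, $\Delta(\beta_s)$ and $B(\beta_s)$ have $(y_1\cdots y_N)^2$ and $y_2\cdots y_N$ as parts of highest degree. So they are positive at $y^*$ for large $U$, and the $u_s^\pm$ are real analytic and distinct near $y^*$. At an equilibrium their values are zeros of the right hand side of (\ref{eq:ric}), and these zeros are $f_i\pm\sqrt{U-\beta_s}$.
\end{proof}

\begin{lemma}\label{lem:mono}
Let $E(w_1,\dots,w_r)$ be a purely transcendental extension of differential fields, with $\dot w_j/w_j\in E$. Every constant of it is a quotient of two sums of constants of the form $gw^\nu$, with $g\in E$ and $\nu\in\Z^r$.
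\end{lemma}
\begin{proof}
Write the constant as $P/Q$ in lowest terms. Then $Q$ divides $\dot Q$, and $\deg\dot Q\leqslant\deg Q$. So $\dot Q=hQ$ and $\dot P=hP$ for some $h\in E$. Each term of $P$ and of $Q$ satisfies this same equation. Now divide $P$ and $Q$ by one term of $Q$.
\end{proof}

\begin{lemma}\label{lem:res}
Suppose that a polynomial vector field on $\C^r$ has $\iota$ independent rational first integrals and is tangent to the hyperplane $z_r=0$. Then its restriction has at least $\iota-1$ of them.
\end{lemma}
\begin{proof}
Let $F$ be the field of first integrals. Restricting those of its elements which have no pole along the hyperplane gives a field $\bar F$ of first integrals of the restriction. Suppose that some of $z_1,\dots,z_{r-1}$ satisfy a polynomial relation over $F$. Dividing it by a coefficient of lowest order in $z_r$ and restricting gives a non-trivial relation over $\bar F$. Hence $(r-1)-\operatorname{trdeg}\bar F\leqslant r-\operatorname{trdeg}F$.
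\end{proof}

\begin{prop}\label{prp:fibre}
The field of rational first integrals of $\LV_\beta(J)$ is $F_0(R)$, where $F_0\subset\C(y)$ is the field of rational first integrals of (\ref{eq:chain}).
\end{prop}
\begin{proof}
By (\ref{eq:coords}) and Lemma \ref{lem:mono}, applied to the variables $R$, it suffices to show that a first integral in $\C(y,u_{s_1},\dots,u_{s_d})$ depends on $y$ only.

For $0\ne\nu\in\Z^d$, the analytic function $\sum\nu_j\sqrt{U-\beta_{s_j}}$ is not identically zero, because the branch points are distinct. We can therefore fix a large $U$ at which none of these countably many functions vanishes. Let $E$ be the field of meromorphic germs at $y^*(U)$. Then $E(u_{s_1},\dots,u_{s_d})=E(w_{s_1},\dots,w_{s_d})$. If this field had a constant outside $E$, Lemma \ref{lem:mono} and (\ref{eq:w}) would give $0\neq g\in E$ and $\nu\neq0$ with
$$\dot g=\Big(\sum\nu_j\kappa_{s_j}\Big)g\;.$$

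Replace the numerator and denominator of $g$ by their homogeneous parts of lowest degree in $y-y^*$. The resulting rational function $g_0$ is an eigenfunction of the linear vector field $\Lambda$, with eigenvalue $\omega=\sum\nu_j\kappa_{s_j}(y^*)$. By Lemma \ref{lem:eq} and the choice of $U$, $\omega$ is real and non-zero. On the other hand, write $g_0$ in lowest terms. As in Lemma \ref{lem:mono}, its numerator and denominator are then eigenfunctions of $\Lambda$. Their eigenvalues are sums of eigenvalues of the matrix $\Lambda$, so they have real part zero. Their difference is $\omega$, a contradiction.
\end{proof}

\begin{prop}\label{prp:base}
For all values of the parameters, $F_0=\C(K_0,\dots,K_k)$.
\end{prop}
\begin{proof}
Let $\iota(k,b)$ be the transcendence degree of $F_0$. By Lemma \ref{lem:sep}, it suffices to show that $\iota(k,b)\leqslant k+1$. Replace $b$ by $\epsilon^2b$ in (\ref{eq:chain}) and add the equation $\dot\epsilon=0$. This system has the first integrals $\epsilon$ and $F(y/\epsilon)$, for $F\in F_0$. Lemma \ref{lem:res}, applied to $\epsilon=0$, gives $\iota(k,b)\leqslant\iota(k,0)$.

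For $b=0$ and $k\geqslant1$, the restriction of (\ref{eq:chain}) to $y_2=0$ is a system $\LV_0(J')$ with $2k-1$ junctions and one cut. For this system the family $R$ is empty, so by Proposition \ref{prp:fibre} it has exactly $\iota(k-1,0)$ independent rational first integrals. Lemma \ref{lem:res} gives $\iota(k,0)\leqslant\iota(k-1,0)+1$. Finally, $\iota(0,0)=1$.
\end{proof}

\subsection{Integrability}
Since $k+1+m-d=n-k-d$, Propositions \ref{prp:fields}, \ref{prp:fibre} and \ref{prp:base} prove the following theorem.

\begin{thm}\label{thm:main}
Let $n\geqslant2$, let $J$ consist of $2k+1$ gaps, and let $\beta\in\R^n$ take $d$ distinct values on the cuts.
\begin{enumerate}
\item $\LV_\beta(J)$ is integrable of type $(k+d,\,n-k-d)$.
\item Its field of rational first integrals is freely generated by the $n-k-d$ functions $K_0,\dots,K_k$ and $R$.
\end{enumerate}
In particular, it has $n-1$ independent rational first integrals if and only if $k+d=1$.
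\end{thm}

\section{The Liouville, non-commutative and quantum integrability}\label{sec:ham}
In this section $n\geqslant3$.

\subsection{The Hamiltonian case}
\begin{prop}\label{prp:obstruction}
If $\X=\{\cdot\,,H\}$ for some smooth Poisson structure on $\R^n$, then $d\leqslant1$.
\end{prop}
\begin{proof}
Fix a large $U$. We use the $y_i$ and all the $w_s$ as coordinates near the equilibrium $P$ at which $y=y^*$ and $w=0$. Put $\sigma_s=\dd\kappa_s(\tau)/\dd H(\tau)$. By Lemma \ref{lem:eq}, the form $\dd\kappa_s-\sigma_s\dd H$ at $y^*$ vanishes on $\ker\Lambda$, so it equals $\ell_s\circ\Lambda$ for a linear form $\ell_s$. Replace $w_s$ by $w_se^{\ell_s(y)}$ and $\kappa_s$ by $\kappa_s-\dot\ell_s$. We still have $\dot w_s=-\kappa_s(y)w_s$, with the same value $\kappa_s(y^*)$, and now $\dd\kappa_s=\sigma_s\dd H$ at $y^*$.

Let $s\neq t$ be cuts. As $\X$ is a derivation of the bracket,
$$\X\{w_s,w_t\}=-(\kappa_s+\kappa_t)\{w_s,w_t\}-w_s\{\kappa_s,w_t\}+w_t\{\kappa_t,w_s\}\;.$$
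Apply $\partial_s\partial_t$, where $\partial_s=\partial/\partial w_s$, and evaluate at $P$. Since $[\partial_s,\X]=-\kappa_s\partial_s$ and $\X(P)=0$, the left hand side cancels against the first term on the right. So $\partial_t\{\kappa_s,w_t\}=\partial_s\{\kappa_t,w_s\}$ at $P$. As $\kappa_s$ depends on $y$ only,
$$\partial_t\{\kappa_s,w_t\}(P)=\sigma_s\,\partial_t\{H,w_t\}(P)=\sigma_s\kappa_t(y^*)\;.$$
Thus $\sigma_s\kappa_t(y^*)=\sigma_t\kappa_s(y^*)$. By Lemma \ref{lem:eq} this reads $U-\beta_t=U-\beta_s$.
\end{proof}

From now on $d\leqslant1$, and we shift $\beta$ so that it vanishes on the cuts. Then $\X=\{\cdot\,,H\}$ for the bracket
\begin{equation}\label{eq:pb}
 \{x_a,x_{a+1}\}=-(x_ax_{a+1}+\beta_a)\quad(a\in J)\;,\qquad \{x_a,x_{a'}\}=A_{a,a'}x_ax_{a'}\;,
\end{equation}
where the second formula applies to all remaining pairs. For $\LV_b(n,k)$ this is the bracket of \cite{EKV}.

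\subsection{The quantum algebra}
For $q\in\C^*$, let $\Q$ be the algebra with generators $x_1,\dots,x_n$ and relations
\begin{equation}\label{eq:qrel}
 x_ax_{a+1}+\beta_a=q^{-1}(x_{a+1}x_a+\beta_a)\quad(a\in J)\;,\qquad x_ax_{a'}=q^{A_{a,a'}}x_{a'}x_a\;,
\end{equation}
with the same convention. We embed it in the quantum torus with generators $\xi_a^{\pm1}$ and relations $\xi_a\xi_{a'}=q^{A_{a,a'}}\xi_{a'}\xi_a$. The embedding is an analogue of the birational Poisson maps used in \cite{EKV}.

\begin{lemma}\label{lem:miura}
Put $\zeta_a:=-\beta_a\xi_{a+1}^{-1}$. Then $x_a\mapsto\xi_a+\zeta_a$ defines an injective homomorphism on $\Q$, and the ordered monomials in $x_1,\dots,x_n$ form a basis of $\Q$.
\end{lemma}
\begin{proof}
If $\zeta_a\neq0$, then $a$ is a junction, and so
\begin{equation}\label{eq:anti}
 A_{a+1,a'}=-A_{a,a'}\qquad\text{for }a'\neq a,a+1\;.
\end{equation}
If $a'$ is another junction, we also have $A_{a+1,a'+1}=A_{a,a'}$. Hence, for $a\neq a'$, each of $\xi_a,\zeta_a$ commutes with each of $\xi_{a'},\zeta_{a'}$ up to the factor $q^{A_{a,a'}}$. The only exceptions are the pairs $\zeta_a\xi_{a+1}=\xi_{a+1}\zeta_a=-\beta_a$. This gives (\ref{eq:qrel}). The ordered monomials span $\Q$, and the terms of highest degree of their images are distinct monomials in the $\xi_a$.
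\end{proof}

The associated graded algebra of $\Q$ is thus a quantum affine space. So $\Q$ is a noetherian domain and has a skew field of fractions. Its structure constants are Laurent polynomials in $q$, and the derivative of the commutator at $q=1$ is (\ref{eq:pb}), which is therefore a Poisson bracket. An identity $FG=q^eGF$, between elements whose coefficients are Laurent polynomials in $q$, gives $\{F,G\}=eFG$ at $q=1$.

Let $S$ be a set of cuts. The gaps in $J\cup S$ divide the circle into arcs, and we let $\Q_S$ be the subalgebra generated by the sums over these arcs. The entry $A_{a,a'}$ is constant when $a$ and $a'$ range over two different arcs. Hence, if there are at least three arcs, \emph{these sums satisfy the relations (\ref{eq:qrel}) of the circle with junctions $J$ and cuts $S$}. Clearly $\Q_S\subset\Q_{S'}$ when $S\subset S'$, and $\Q_\emptyset$ is generated by the $y_i$.

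\subsection{The polynomial quantum integrals}
We quantize (\ref{eq:T}) by setting
$$\hat T(\lambda):=[y_1,\dots,y_N]_\lambda+(q^{-1}b_1-\lambda)[y_2,\dots,y_{N-1}]_\lambda=:\sum_{j=0}^k(-\lambda)^{k-j}\hat K_j\;.$$
Notice that $\hat K_0=H$.

\begin{prop}\label{prp:commute}
The elements $\hat K_0,\dots,\hat K_k$ commute pairwise.
\end{prop}
\begin{proof}
We may assume that $k\geqslant1$ and that there are no cuts, so that $y_i=\xi_i+\zeta_i$ and $\zeta_{i-1}\xi_i=-b_i$. We first write $\hat T$ as a trace. With $E(\zeta)=\left(\begin{smallmatrix}1&0\\\zeta&1\end{smallmatrix}\right)$,
$$Y_i:=\begin{pmatrix}y_i&1\\b_i-\lambda&0\end{pmatrix}=E(-\zeta_{i-1})V_iE(\zeta_i)\;,\quad\text{where}\quad V_i:=\begin{pmatrix}\xi_i&1\\-\lambda&\zeta_{i-1}\end{pmatrix}.$$
Let $Y=Y_1\cdots Y_N$ and $W=[y_2,\dots,y_{N-1}]_\lambda$. By (\ref{eq:rec}), $\Tr Y=[y_1,\dots,y_N]_\lambda+(b_1-\lambda)W$, and the upper right entry of $Y$ is $\xi_1W+W'$, where $W'=\zeta_1W+(b_2-\lambda)[y_3,\dots,y_{N-1}]_\lambda$. The signs $A_{j,N}$ alternate, so $W\zeta_N=q^{-1}\zeta_NW$ and $W'\zeta_N=\zeta_NW'$. Therefore
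$$\Tr(V_1\cdots V_N)=\Tr Y+[\zeta_N,\xi_1W+W']=\Tr Y+(q^{-1}-1)b_1W=\hat T(\lambda)\;.$$

Put $\lambda=-z^2$ and conjugate all $V_i$ by $\operatorname{diag}(1,z)$, so that both off-diagonal entries become $z$. With $\Sigma=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, let $G_i=V_i\Sigma$ for odd $i$ and $G_i=\Sigma V_i$ for even $i$. We index rows and columns by the signs $+1,-1$. Then
$$\hat T(-z^2)=P_{+-}(z)+P_{-+}(z)\;,\qquad P:=G_1\cdots G_N\;.$$
Each $G_i$ has the form $\left(\begin{smallmatrix}z&g\\h&z\end{smallmatrix}\right)$ with $gh=hg$, and its entry $(\mu,\nu)$ is a scalar multiple of $\xi_i^{(-1)^{i+1}(\mu-\nu)/2}$. Choose $\rho$ with $\rho^2=q$. For $F=G_1\cdots G_{j-1}$ and $G=G_j$, and any values of the spectral parameters, it follows that
\begin{equation}\label{eq:braid}
 F_{\mu\nu}G_{\mu'\nu'}=\rho^{(\mu-\nu)(\mu'-\nu')/2}\,G_{\mu'\nu'}F_{\mu\nu}\;.
\end{equation}

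For a $2\times2$ matrix $F(z)$, define a $4\times4$ matrix by
$$F^{(2)}(z,z')_{\mu\mu',\nu\nu'}:=\rho^{-\nu(\mu'-\nu')/2}F_{\mu\nu}(z)F_{\mu'\nu'}(z')\;.$$
Relation (\ref{eq:braid}) implies $(FG)^{(2)}=F^{(2)}G^{(2)}$, because for intermediate indices $\alpha,\alpha'$,
$$\nu(\mu'-\nu')+(\alpha-\nu)(\mu'-\alpha')=\alpha(\mu'-\alpha')+\nu(\alpha'-\nu')\;.$$
So $P^{(2)}=G_1^{(2)}\cdots G_N^{(2)}$. In the basis $e_{++},e_{+-},e_{-+},e_{--}$, each factor has the form
$$G^{(2)}(z,z')=\begin{pmatrix}
zz'&\rho^{-1}zg&z'g&\rho g^2\\
\rho zh&zz'&\rho^{-1}gh&z'g\\
z'h&\rho^{-1}gh&zz'&\rho zg\\
\rho h^2&z'h&\rho^{-1}zh&zz'\end{pmatrix}.$$

Let $\mathcal R$ be the matrix which fixes $e_{++}$ and $e_{--}$ and multiplies $e_{+-}\pm e_{-+}$ by $r_\pm=(z\pm\rho z')/(z'\pm\rho z)$. Then $\mathcal R\,G^{(2)}(z,z')=G^{(2)}(z',z)\,\mathcal R$. Indeed, the corners and the central block are symmetric in $z,z'$, the central block commutes with that of $\mathcal R$, and each of the four remaining blocks gives the equations $r_\pm(z'\pm\rho z)=z\pm\rho z'$. Consequently $P^{(2)}(z',z)=\mathcal RP^{(2)}(z,z')\mathcal R^{-1}$.

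Finally, $\hat T(-z^2)\hat T(-z'^2)=\Tr(\mathcal KP^{(2)}(z,z'))$, where $\mathcal Ke_{\mu,\mu'}=\rho^{-\mu\mu'}e_{-\mu,-\mu'}$. The matrices $\mathcal K$ and $\mathcal R$ commute and have scalar entries. So this trace is symmetric in $z$ and $z'$.
\end{proof}

\subsection{The rational quantum integrals}
For a non-empty set $S=\{t_1<\dots<t_{2r}\}$ of cuts, define in the skew field of $\Q$
$$\hat C_S:=Z_{t_1,t_2}Z_{t_2,t_3}^{-1}Z_{t_3,t_4}\cdots Z_{t_{2r},t_1}^{-1}\;,$$
where all continuants are taken at $\lambda=0$. We write $C_S$ for its value at $q=1$. In particular, $C_{\{s,t\}}=R_{s,t}$ for $s<t$.

\begin{prop}\label{prp:central}
$\hat C_S$ commutes with $\Q_S$. At $q=1$, $C_S$ is in involution with all elements of $\Q_S$.
\end{prop}
\begin{proof}
The factors of $\hat C_S$ are continuants in the generators of $\Q_S$, so we may assume that $S$ consists of all cuts. Then $n$ is odd. Let $I=\{s+1,\dots,t\}$ be the arc between two consecutive cuts. We have $\zeta_t=0$, and the second recursion in (\ref{eq:rec}) gives, by descending induction,
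$$Z_{s,t}=[x_{s+1},\dots,x_t]_0=\xi_{s+1}\cdots\xi_t\;.$$
If $a$ is a junction, then $a$ and $a+1$ lie both in $I$ or both outside $I$. By (\ref{eq:anti}) and skew-symmetry, $\sum_{a'\in I}(A_{a',a}+A_{a',a+1})=0$. So $\xi_a$ and $\zeta_a$ commute with $Z_{s,t}$ up to the same power of $q$, and for all $a$,
$$Z_{s,t}\,x_a=q^{\sum_{a'\in I}A_{a',a}}\,x_aZ_{s,t}\;.$$

Let $e_{a'}=\pm1$ be the exponent in $\hat C_S$ of the continuant containing $x_{a'}$. As $a'$ runs from $a+1$ to $a+n-1$, the product $e_{a'}A_{a',a}$ changes sign at every step: the first factor does so at the cuts and the second at the junctions. Since $n-1$ is even, $\sum_{a'}e_{a'}A_{a',a}=0$. Hence $\hat C_Sx_a=x_a\hat C_S$, and $\{C_S,x_a\}=0$ at $q=1$.
\end{proof}

\subsection{Integrability}
For $1\leqslant j\leqslant[m/2]$, let $S_j$ consist of the first $2j$ cuts. Notice that $k+1+[m/2]=[(n+1)/2]$.

\begin{thm}\label{thm:quantum}
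Let $n\geqslant3$, let $J$ be any set of $2k+1$ gaps, and let $\beta$ vanish on the cuts. For every $q\in\C^*$, the $[(n+1)/2]$ elements
$$H=\hat K_0,\ \hat K_1,\ \dots,\ \hat K_k,\ \hat C_{S_1},\ \dots,\ \hat C_{S_{[m/2]}}$$
commute pairwise and are algebraically independent. Moreover, the $\hat K_j$ commute with every $\hat C_S$.
\end{thm}
\begin{proof}
We have $\hat K_j\in\Q_\emptyset\subset\Q_{S_1}\subset\Q_{S_2}\subset\cdots$, and $\hat C_S$ lies in the skew field generated by $\Q_S$. So all commutation statements follow from Propositions \ref{prp:commute} and \ref{prp:central}.

Order the monomials by degree and then lexicographically, with $x_1>\dots>x_n$. By Lemma \ref{lem:miura}, the leading exponent extends to a homomorphism from the multiplicative group of the skew field to $\Z^n$. The leading monomial of $\hat K_j$ is the product of the first coordinates of the blocks $1,\dots,2j+1$. For a cut $s$, the leading monomial of $\hat C_S$ involves $x_{s+1}$ if and only if $s\in S$. The leading exponents of the listed elements are therefore linearly independent. Distinct monomials in these elements then have distinct leading exponents, which proves independence.
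\end{proof}

Recall that a system is non-commutatively integrable of rank $r$ if it has $n-r$ independent first integrals, $r$ of which (including $H$) are in involution with all of them and have independent Hamiltonian vector fields.

\begin{thm}\label{thm:ham}
For $n\geqslant3$, the system $\LV_\beta(J)$ is Hamiltonian with Hamiltonian $H$, for some smooth Poisson structure, if and only if $d\leqslant1$. In that case the following hold for the bracket (\ref{eq:pb}).
\begin{enumerate}
\item It is Liouville integrable, with first integrals $K_0,\dots,K_k$ and $C_{S_1},\dots,C_{S_{[m/2]}}$.
\item If $n>2k+1$, it is non-commutatively integrable of rank $k+1$, with first integrals $K_0,\dots,K_k$ and $R$. No smaller rank is possible with rational first integrals.
\end{enumerate}
\end{thm}
\begin{proof}
The first statement follows from Proposition \ref{prp:obstruction} and (\ref{eq:pb}). For $a<a'$ we have $A_{a,a'}=\varepsilon_a\varepsilon_{a'}$, where $\varepsilon_a=(-1)^i$ on block $i$. So $A$ is congruent to the skew-symmetric matrix whose entries above the diagonal are all $1$, and it has rank $2[n/2]$. The generic rank of (\ref{eq:pb}) is at least that of its quadratic part, hence also $2[n/2]$.

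The functions in (1) are in involution by Propositions \ref{prp:commute} and \ref{prp:central}, taken at $q=1$. They are independent by Theorem \ref{thm:quantum}, and there are $n-[n/2]$ of them. This proves (1).

In (2) we have $d=1$, and the $n-k-1$ functions are independent by Theorem \ref{thm:main}. The $K_j$ are in involution with all of them, by the same two propositions. If $n$ is even, the bracket is generically non-degenerate. If $n$ is odd, its generic kernel is spanned by $\dd C_{S_{m/2}}$, which is independent of the $\dd K_j$. In both cases the Hamiltonian vector fields of the $K_j$ are independent. A smaller rank would require more than $n-k-1$ independent first integrals, which Theorem \ref{thm:main} excludes.
\end{proof}

\subsection{Examples}
\begin{example}
Take $n=6$ and $J=\{4,5,6\}$, so that $A$ is the matrix of $\LV(6,1)$, up to relabelling. Let $\beta_1=\beta_3=0$ and $\beta_2\neq0$. Then $d=2$, so the system is not of the form $\LV_b(6,1)$, and $H$ does not generate it for any smooth Poisson structure. It is integrable of type $(3,3)$. With $y_1=x_1+x_2+x_3+x_4$, its rational first integrals are exactly the rational functions of $H$ and
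\begin{gather*}
K_1=y_1x_5x_6+\beta_4x_6+\beta_5y_1+\beta_6x_5\;,\\
R_{3,1}=\frac{x_1x_4x_5x_6+\beta_4x_1x_6+\beta_5x_1x_4+\beta_6x_4x_5+\beta_4\beta_6}{x_2+x_3}\;.
\end{gather*}
\end{example}

\begin{example}
Take $n=5$, $J=\{2,4,5\}$ and $\beta_1=\beta_3=0$. Two blocks have more than one element: $y_1=x_1+x_2$, $y_2=x_3+x_4$, $y_3=x_5$. The commuting quantum integrals are $H$ and
\begin{gather*}
\hat K_1=y_1y_2y_3+\beta_2y_3+\beta_4y_1+q^{-1}\beta_5y_2\;,\\
\hat C_{\{1,3\}}=(x_2x_3+\beta_2)(x_4x_5x_1+\beta_4x_1+\beta_5x_4)^{-1}\;.
\end{gather*}
The last one is central. At $q=1$ the three of them make the system Liouville integrable and generate its field of rational first integrals.
\end{example}

\begin{thebibliography}{99}
\bibitem{Bas} P. Baseilhac. The alternating presentation of $U_q(\widehat{gl_2})$ from Freidel-Maillet algebras. arXiv:2011.01572.
\bibitem{Bog98} O. I. Bogoyavlenskij. Extended integrability and bi-Hamiltonian systems. \emph{Comm. Math. Phys.}, 196:19--51, 1998.
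\bibitem{Bog} O. I. Bogoyavlenskij. Integrable Lotka-Volterra systems. \emph{Regul. Chaotic Dyn.}, 13:543--556, 2008.
\bibitem{CMW} S. Carpentier, A. V. Mikhailov, and J. P. Wang. Quantisations of the Volterra hierarchy. arXiv:2204.03095.
\bibitem{PPPP} P. A. Damianou, C. A. Evripidou, P. Kassotakis, and P. Vanhaecke. Integrable reductions of the Bogoyavlenskij-Itoh Lotka-Volterra systems. \emph{J. Math. Phys.}, 58:032704, 2017.
\bibitem{RCD} C. A. Evripidou, P. Kassotakis, and P. Vanhaecke. Integrable deformations of the Bogoyavlenskij-Itoh Lotka-Volterra systems. \emph{Regul. Chaotic Dyn.}, 22:721--739, 2017.
\bibitem{EKV} C. A. Evripidou, P. Kassotakis, and P. Vanhaecke. Integrable reductions of the dressing chain. arXiv:1903.02876.
\bibitem{Kahan} C. A. Evripidou, P. Kassotakis, and P. Vanhaecke. Kahan discretizations of skew-symmetric Lotka-Volterra systems and Poisson maps. arXiv:2105.05799.
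\bibitem{clone} C. A. Evripidou, P. Kassotakis, and P. Vanhaecke. Morphisms and automorphisms of skew-symmetric Lotka-Volterra systems. \emph{J. Phys. A}, 55:325201, 2022.
\bibitem{FJ} C. D. Fish and D. A. Jordan. Connected quantized Weyl algebras and quantum cluster algebras. arXiv:1611.09721.
\bibitem{FM} L. Freidel and J.-M. Maillet. Quadratic algebras and integrable systems. \emph{Phys. Lett. B}, 262:278--284, 1991.
\bibitem{Itoh} Y. Itoh. Integrals of a Lotka-Volterra system of odd number of variables. \emph{Progr. Theoret. Phys.}, 78:507--510, 1987.
\bibitem{NY} M. Noumi and Y. Yamada. Affine Weyl groups, discrete dynamical systems and Painlev\'e equations. \emph{Comm. Math. Phys.}, 199:281--295, 1998.
\bibitem{Ter} P. Terwilliger. The alternating PBW basis for the positive part of $U_q(\widehat{\mathfrak{sl}}_2)$. arXiv:1902.00721.
\bibitem{Thimm} A. Thimm. Integrable geodesic flows on homogeneous spaces. \emph{Ergodic Theory Dynam. Systems}, 1:495--517, 1981.
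\bibitem{KKQTV} P. H. van der Kamp, T. E. Kouloukas, G. R. W. Quispel, D. T. Tran, and P. Vanhaecke. Integrable and superintegrable systems associated with multi-sums of products. \emph{Proc. R. Soc. A}, 470:20140481, 2014.
\bibitem{KMQ} P. H. van der Kamp, D. I. McLaren, and G. R. W. Quispel. Liouville integrable Lotka-Volterra systems. arXiv:2604.01743.
\bibitem{VS} A. P. Veselov and A. B. Shabat. A dressing chain and the spectral theory of the Schr\"odinger operator. \emph{Funktsional. Anal. i Prilozhen.}, 27(2):1--21, 1993.
\bibitem{VG1} M. Visomirski and C. Griffin. Integrability of generalised skew-symmetric replicator equations via graph embeddings. \emph{J. Phys. A}, 58:015701, 2025.
\bibitem{VG2} M. Visomirski and C. Griffin. New families and operations on integrable graphs. arXiv:2608.12006.
\bibitem{Zig} S. L. Ziglin. Branching of solutions and nonexistence of first integrals in Hamiltonian mechanics. I. \emph{Funct. Anal. Appl.}, 16:181--189, 1982.
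\end{thebibliography}
\end{document}
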